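\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rs}{\mathbb R^n_*}
\newcommand{\Cvx}{\mathrm{Cvx}_0(\mathbb R^n)}
\newcommand{\cS}{\mathcal S_2}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pg}{\nabla^\circ}

\begin{document}
\title{A short proof of the variation formulas for polarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the second variation formula of Artstein-Avidan and Rubinstein for the polarity transform. The product of a family of convex functions with the values of their polars at a fixed point has constant space-time gradient along a curve. Its Hessian is therefore singular there, and this is the formula. The proof uses only elementary convexity and the implicit function theorem. We also deduce their existence and uniqueness theorems for the polar Hamilton--Jacobi and Monge--Amp\`ere equations.
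\end{abstract}

\section{Introduction}

The Legendre transform $f^\star$ is the least function for which $f(x)+f^\star(y)\ge\ip xy$, and its calculus can be read off from the cases of equality. In particular, one sees in this way that it linearizes the homogeneous real Monge--Amp\`ere equation (cf.\ \cite{Se}). The polar $f^\circ$ of a geometric convex function \cite[\S15]{Ro}, \cite{AM} plays the same role for the inequality
\begin{equation}\label{young}
f(x)f^\circ(y)\ge \ip xy-1 .
\end{equation}

The calculus of polarity is due to Artstein-Avidan and Rubinstein \cite{AR}.\footnote{Numbering and comparisons refer to the arXiv text of \cite{AR}.} It culminates in a second variation formula \cite[Theorem 5.4]{AR}, which we take to be their main theorem. Their other three theorems use the variation formulas to solve differential equations. Their proof studies the composite transform $f\mapsto f^{\circ\star}$, uses its projective description from \cite{AM}, and develops a theory of polar subdifferentials. The variations are then computed by differentiating an expression for the polar that involves the inverse gradient map. We know of no later proof of these formulas.

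Our aim is to reach all four theorems without those steps. Equality in \eqref{young} amounts to $n+1$ equations for the point $x$ and the number $f^\circ(y)$. When both are treated as unknowns, the Jacobian is block triangular, and this yields at once the joint regularity of a family of polars and its first variation. These equations and the first variation say that a certain gradient is constant along a curve. One more derivative gives the second variation.

Differentiating optimality conditions in this manner is the classical method behind envelope theorems \cite{Si,Fi}. The polar gradient and its formula come from \cite{AR}, and Artstein-Avidan, Sadovsky and Wyczesany \cite[Appendix A]{ASW} interpret it as a subgradient with respect to a cost. Derivatives of related projective transforms were computed by Jian and Wang \cite{JW} and by Grimmer \cite{Gr}. Our contribution is the shorter route, together with the correction of one factor (Remark \ref{factor}).

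Section \ref{s:def} fixes the notation, and Section \ref{s:grad} proves two lemmas on equality in \eqref{young}. The proof of the main theorem is completed in Section \ref{s:var}. The rest concerns the applications: Section \ref{s:class} shows that polarity preserves the relevant class of functions, and Sections \ref{s:HJ}--\ref{s:MA} solve the equations.

\section{Polars of strictly convex functions}\label{s:def}

Write $\Rs=\R^n\setminus\{0\}$, and let $\Cvx$ be the set of lower semi-continuous convex functions $f:\R^n\to[0,\infty]$ with $f(0)=0$. The polar of such a function is
\[
f^\circ(y)=\inf\{c\ge0:\ \ip xy\le 1+cf(x)\text{ for all }x\}.
\]

\begin{definition}
The class $\cS$ consists of the finite, strictly convex $f\in\Cvx$ that are $C^2$ on $\Rs$ with $\nabla^2f>0$ there. A finite $f\in\Cvx$ is \emph{nonlinear at infinity} if there are no $e\ne0$, $a\ge0$ and $b>0$ such that
\begin{equation}\label{lin}
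as-b\le f(se)\le as\qquad\text{for all }s\ge0 .
\end{equation}
We write $\cN$ for the set of $f\in\cS$ that are nonlinear at infinity.
\end{definition}

A function $f\in\cS$ is positive on $\Rs$. Hence $f^\circ(0)=0$ and
\begin{equation}\label{sup}
f^\circ(y)=\sup_{x\ne0}\frac{\ip xy-1}{f(x)}\in(0,\infty),\qquad y\neq0 .
\end{equation}
The supremum is finite because only $|x|\ge1/|y|$ matters, and there convexity gives $f(x)\ge\delta|x|$ for some $\delta>0$. Thus $f^\circ$ is a finite supremum of affine functions (including $0$), so it is convex, and \eqref{young} holds for all $x$ and $y$.

\section{Polar gradients}\label{s:grad}

For the Legendre transform, the case of equality is $y=\nabla f(x)$. For $f\in\cS$, call $x$ a \emph{contact point} of $y$ if equality holds in \eqref{young}. This forces $x,y\ne0$.

\begin{lem}\label{l:contact}
Let $f\in\cS$, $x\ne0$ and $c>0$. Then
\begin{equation}\label{system}
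c\nabla f(x)-y=0,\qquad cf(x)-\ip xy+1=0
\end{equation}
if and only if $c=f^\circ(y)$ and $x$ is a contact point of $y$. No $y$ has more than one contact point.
\end{lem}

\begin{proof}
The function $h(z)=cf(z)-\ip zy+1$ is strictly convex, so \eqref{system} says that $h\ge0$ and $h(x)=0$. Now $h\ge0$ means that $c\ge f^\circ(y)$, while $h(x)=0$ implies $c\le f^\circ(y)$ by \eqref{young}. This proves the equivalence. Uniqueness holds because $h$ has at most one minimizer.
\end{proof}

Put $\ell_f(x)=\ip x{\nabla f(x)}-f(x)=f^\star(\nabla f(x))$, which is positive on $\Rs$ by strict convexity. Solving \eqref{system} for $(y,c)$ shows that each $x\ne0$ is the contact point of exactly one $y$, and that
\begin{equation}\label{explicit}
y=\frac{\nabla f(x)}{\ell_f(x)},\qquad f^\circ(y)=\frac1{\ell_f(x)} .
\end{equation}
So the factor $f(x)$ in \eqref{young} cannot be lowered, that is, $f^{\circ\circ}=f$. In \cite{AR} polar gradients are defined by equality in \eqref{young}. In that notation, $y=\pg f(x)$ and $x=\pg f^\circ(y)$.

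\begin{lem}\label{l:exist}
Let $f\in\cS$, and suppose that $y\ne0$ has no contact point. Then $f^\circ$ is linear on $[0,y]$, and $f\notin\cN$.
\end{lem}

\begin{proof}
Let $c=f^\circ(y)$, and take a maximizing sequence $x_k$ in \eqref{sup} with $\ip{x_k}y>1$. A limit point would be a contact point, so $|x_k|\to\infty$. Hence $f(x_k)\to\infty$ and $\ip{x_k}y/f(x_k)\to c$. Testing \eqref{sup} with $x_k$ gives $f^\circ(\lambda y)\ge\lambda c$ for $0<\lambda\le1$, and convexity gives the reverse inequality.

Next, pass to a subsequence with $x_k/|x_k|\to e$. For $s\ge0$, \eqref{young} and convexity give
\[
s\ip ey-1\le cf(se)=\lim_k cf\Big(\frac{sx_k}{|x_k|}\Big)\le\lim_k \frac{s\,cf(x_k)}{|x_k|}=s\ip ey .
\]
This is \eqref{lin} with $a=\ip ey/c$ and $b=1/c$.
\end{proof}

\section{Variation formulas}\label{s:var}

Throughout this section $J$ is an interval, $u\in C^2(J\times\Rs)$, and $u_t=u(t,\cdot)\in\cS$ for every $t\in J$. Set $w(t,\cdot)=w_t=u_t^\circ$. A dot denotes $\partial_t$, and $\nabla$ acts in the space variable. At an endpoint of $J$, being $C^k$ means, as usual, having local $C^k$ extensions.

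\subsection{First variation}

The first variation of the Legendre transform is minus that of the function. For polarity the same holds after taking logarithms \cite[Proposition 5.2]{AR}. We prove this together with the regularity needed to differentiate again.

\begin{prop}\label{p:first}
Suppose that $y_0$ has a contact point for $u_{t_0}$. Then, for $(t,y)$ near $(t_0,y_0)$, the contact point $X(t,y)=\pg w_t(y)$ exists and is $C^1$, the function $w$ is $C^2$, and
\begin{equation}\label{first}
\frac{\dot w}{w}=-\frac{\dot u}{u},\qquad \nabla w=\frac Xu ,
\end{equation}
where $u$ and $\dot u$ are evaluated at $(t,X(t,y))$.
\end{prop}

\begin{proof}
Regard \eqref{system}, with $f=u_t$, as a $C^1$ system for $(x,c)$ with parameters $(t,y)$. At the given solution its Jacobian in $(x,c)$ is the invertible matrix
\[
\begin{pmatrix}c\nabla^2u&\nabla u\\0&u\end{pmatrix}.
\]
The implicit function theorem gives a local $C^1$ solution with $x\neq0$ and $c>0$. By Lemma \ref{l:contact}, this solution is $(X,w)$ for $t\in J$. Differentiate the second equation of \eqref{system}. The terms containing $dX$ vanish by the first equation, which leaves
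\[
u\,dw+w\dot u\,dt-\ip X{dy}=0 .
\]
This is \eqref{first}. It shows that $\dot w$ and $\nabla w$ are $C^1$, so $w$ is $C^2$.
\end{proof}

\subsection{Second variation}

In the Legendre case, the sum $u_t(x)+u_t^\star(y)$, with $y$ fixed, has space-time gradient $(0,y)$ along the curve on which $\nabla u_t(x)=y$. We replace the sum by a product. Write
\[
p=\nabla(\dot u/u),\qquad M[u]=\partial_t^2(1/u)+\ip p{(\nabla^2u)^{-1}p}.
\]

\begin{thm}[{\cite[Theorem 5.4]{AR}}]\label{t:main}
For every $t$ and $y$ such that $w_t$ is not linear on $[0,y]$, the function $w$ is $C^2$ near $(t,y)$, and at that point
\begin{equation}\label{second}
\partial_t^2\log w=-\partial_t^2\log u+u\,\ip p{(\nabla^2u)^{-1}p}.
\end{equation}
Equivalently,
\begin{equation}\label{det}
\frac{\ddot w}{w}=u\,M[u]=-\frac1{u\det\nabla^2u}\,
\det\begin{pmatrix}-u^2\,\partial_t^2(1/u)&u\,p^T\\ u\,p&\nabla^2u\end{pmatrix}.
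\end{equation}
All expressions in $u$ are evaluated at $(t,\pg w_t(y))$.
\end{thm}

\begin{proof}
By Lemma \ref{l:exist}, $y$ has a contact point, so Proposition \ref{p:first} applies. Keep $y$ fixed and put
\[
H(t,x)=w(t,y)\,u(t,x).
\]
By \eqref{system} and \eqref{first}, $(\dot H,\nabla H)=(0,y)$ along the curve $t\mapsto(t,X(t,y))$. Hence the space-time Hessian of $H$ annihilates the tangent vector $(1,\dot X)$. Since $\dot H=H\cdot(\dot w/w+\dot u/u)$ and the second factor vanishes on the curve, this reads
\[
w\begin{pmatrix}u\,\partial_t^2\log(wu)&u\,p^T\\ u\,p&\nabla^2u\end{pmatrix}
\begin{pmatrix}1\\ \dot X\end{pmatrix}=0 .
\]
The bottom row gives $\dot X=-u(\nabla^2u)^{-1}p$, and the top row is then \eqref{second}.

Adding $(\dot w/w)^2=(\dot u/u)^2$ to \eqref{second} gives the first equality in \eqref{det}. The second is the Schur complement formula for a determinant.
\end{proof}

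\begin{rem}\label{factor}
Formula \eqref{second} is exactly the one in \cite{AR}. The determinant form is printed there without the factor $\det\nabla^2u$, which is needed. For $u=e^t|x|^2/2$ one has $w=e^{-t}|y|^2/2$ and $\ddot w/w=1$, whereas omitting the factor gives $e^{nt}$. The homogeneous equation is not affected.
\end{rem}

\section{Hessians and an invariant class}\label{s:class}

To solve equations we must know that polarity maps $\cN$ to itself. We begin with the counterpart of the identity $\nabla^2f^\star=(\nabla^2f)^{-1}$. The computation is that of \cite[Proposition 4.2]{AR}; see also \cite{JW}.

\begin{lem}\label{l:hess}
Let $f\in\cS$, and let $x$ be the contact point of $y$. Put $m=f(x)f^\circ(y)$ and $B=I-yx^T/m$. Then
\[
m\,\nabla^2f^\circ(y)=B^T(\nabla^2f(x))^{-1}B>0 .
\]
In particular, $f^\circ$ is not linear on $[0,y]$.
\end{lem}

\begin{proof}
Apply Proposition \ref{p:first} to the constant family. Differentiating the identities $\nabla f(X)=y/f^\circ(y)$ and $\nabla f^\circ(y)=X/f(X)$ in $y$ gives $\nabla^2f\,DX=B/f^\circ$ and $\nabla^2f^\circ=B^TDX/f$. Eliminate $DX$, and note that $\det B=1-\ip xy/m=-1/m\ne0$.
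\end{proof}

\begin{prop}\label{p:class}
If $f\in\cN$, then $f^\circ\in\cN$. Moreover, $\lambda f+g\in\cN$ for all $\lambda>0$ and $g\in\Cvx\cap C^2(\Rs)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:exist}, every $y\ne0$ has a contact point $x$. So $f^\circ\in\cS$, by Proposition \ref{p:first} and Lemma \ref{l:hess}. Applying \eqref{explicit} to $f$ and to $f^\circ$ gives
\[
\ell_f(x)=1/f^\circ(y),\qquad \ell_{f^\circ}(y)=1/f(x).
\]
Let $|y|\to\infty$. Then $f^\circ(y)\to\infty$, so $\ell_f(x)\to0$. On $\Rs$ the function $\ell_f$ is positive and continuous, and it increases along rays because $\ip x{\nabla\ell_f}=\ip x{\nabla^2f\,x}>0$. Hence $x\to0$, and $\ell_{f^\circ}(y)\to\infty$.

Any $h\in\cS$ with $\ell_h\to\infty$ at infinity lies in $\cN$. Indeed, \eqref{lin} for $h$ would force $\frac d{ds}h(se)\le a$ by convexity, and so $\ell_h(se)\le b$ for all $s>0$. Thus $f^\circ\in\cN$. The first paragraph, applied to $f^\circ$, now shows that $\ell_f\to\infty$ at infinity. Since $\lambda f+g\in\cS$ and $\ell_{\lambda f+g}=\lambda\ell_f+\ell_g\ge\lambda\ell_f$, the last assertion follows.
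\end{proof}

Call $u\in C^2(J\times\Rs)$ \emph{admissible} if $u_t\in\cN$ for all $t\in J$. By Lemma \ref{l:exist} and Propositions \ref{p:first} and \ref{p:class}, the map $u\mapsto w$ is an involution on admissible families. For each $t$, the contact relation $x\leftrightarrow y$ is a bijection of $\Rs$, and by Lemma \ref{l:hess} Theorem \ref{t:main} applies at every $y\ne0$. Thus an equation for $u$ on $J\times\Rs$ may be replaced by the corresponding equation for $w$.

\section{The polar Hamilton--Jacobi equation}\label{s:HJ}

Under the Legendre transform, $\dot u+g(\nabla u)=0$ becomes $\partial_tu_t^\star=g$, and the solution is an inf-convolution. The polar version of that operation is $f\boxdot h=(f^\circ+h^\circ)^\circ$. Solely to express solutions in this notation, we use the evident rule $(\lambda h)^\circ=h^\circ/\lambda$ and the classical identity $g^{\circ\circ}=g$ for $g\in\Cvx$ \cite[Theorem 15.4]{Ro}.

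\begin{thm}[{\cite[Theorem 6.1]{AR}}]\label{t:HJ}
Let $f\in\cN$ and $g\in\Cvx\cap C^2(\Rs)$. The problem
\[
\frac{\dot u}u+u_t^\star(\nabla u)\,g\Big(\frac{\nabla u}{u_t^\star(\nabla u)}\Big)=0,\qquad u_0=f,
\]
has exactly one admissible solution on $[0,\infty)$. It is $u_t=(f^\circ+tg)^\circ$, which equals $f\boxdot\frac1tg^\circ$ for $t>0$.
\end{thm}

\begin{proof}
By \eqref{explicit} and \eqref{first}, the left side of the equation equals $(g(y)-\dot w)/w$. The problem is therefore equivalent to $w_t=f^\circ+tg$, and this family is admissible by Proposition \ref{p:class}.
\end{proof}

\section{Second order equations}\label{s:MA}

The equation $M[u]=0$ is the homogeneous polar Monge--Amp\`ere equation of \cite{AR}. Its classical counterpart says that $u_t^\star$ is affine in $t$. By \eqref{det}, an admissible family satisfies $M[u]=0$ if and only if $u_t^\circ$ is affine in $t$.

\begin{thm}[{\cite[Theorem 7.1]{AR}}]\label{t:Dir}
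Let $T>0$ and $u_0,u_T\in\cN$. There is exactly one admissible solution of $M[u]=0$ on $[0,T]$ with these boundary values, namely
\[
u_t=\Big(\Big(1-\frac tT\Big)u_0^\circ+\frac tT\,u_T^\circ\Big)^\circ .
\]
For $0<t<T$ this equals $\frac{Tu_0}{T-t}\boxdot\frac{Tu_T}t$.
\end{thm}

\begin{proof}
The family inside the outer parentheses is the only affine one joining $u_0^\circ$ to $u_T^\circ$. It is admissible by Proposition \ref{p:class}.
\end{proof}

\begin{thm}[{\cite[Theorem 7.2]{AR}}]
Let $u_0\in\cN$, and let $\dot u_0\in C^2(\R^n)$ vanish at the origin. Put $v(0)=0$ and $v(y)=(\dot u_0/u_0)(\pg u_0^\circ(y))$ for $y\ne0$, and let
\[
T=\sup\{\tau\ge0:\ (1-\tau v)\,u_0^\circ\in\cN\}.
\]
If $T>0$, there is exactly one admissible solution of $M[u]=0$ on $[0,T)$ with $u(0,\cdot)=u_0$ and $\dot u(0,\cdot)=\dot u_0$, namely
\[
u_t=\big((1-tv)\,u_0^\circ\big)^\circ .
\]
In all cases, no admissible solution with these data exists on $[0,\tau]$ for $\tau>T$.
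\end{thm}

\begin{proof}
By \eqref{first}, the initial conditions are equivalent to $w_0=u_0^\circ$ and $\dot w(0,\cdot)=-vu_0^\circ$. The only affine family with these data is $w_t=(1-tv)u_0^\circ$. This gives uniqueness and the last assertion. If $w_\tau\in\cN$ for some $\tau>0$, then $w_t=(1-t/\tau)w_0+(t/\tau)w_\tau$ is admissible on $[0,\tau]$ by Proposition \ref{p:class}. Such intervals cover $[0,T)$.
\end{proof}

\begin{rem}
Our solutions are $C^2$, as in the variation formulas of \cite{AR}. Uniqueness in Theorems \ref{t:HJ} and \ref{t:Dir} needs less. It suffices that $u_t\in\cN$, that $u$ be $C^1$ (respectively $C^2$) for $t$ in the open interval, and that the data be attained as pointwise limits.

Indeed, if $u$ is $C^1$, then $(t,x)\mapsto(t,\pg u_t(x))$ is a continuous bijection by \eqref{explicit}. By invariance of domain, $x_t=X(t,y)$ is continuous in $t$. As in Danskin's argument \cite{Da}, the first identity of \eqref{first} follows on letting $s\to t$ in the following consequence of \eqref{young}:
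\[
\frac{u(t,x_t)}{u(s,x_t)}\le\frac{w(s,y)}{w(t,y)}\le\frac{u(t,x_s)}{u(s,x_s)} .
\]
In both problems, therefore, $w_t=\alpha+t\beta$ on the open interval, with $\alpha,\beta$ continuous, and with $\beta=g$ in the first. Suppose that $u_t\to f\in\cN$ pointwise as $t\to t_0$. Gradients converge whenever differentiable convex functions converge pointwise to a differentiable limit on an open convex set \cite[Theorem 25.7]{Ro}, so $\nabla u_t\to\nabla f$ on $\Rs$. Passing to the limit in \eqref{explicit} gives $\alpha+t_0\beta=f^\circ$, as required.
\end{rem}

\end{document}
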